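\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\dd{\mathrm d}
\newcommand\up{a_{\uparrow}}
\newcommand\dn{a_{\downarrow}}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cZ{\mathcal Z}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Exact rates in the stable limit theorem for stochastic recurrence equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
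\maketitle

\begin{abstract}
We consider sums of the stationary solution to an affine stochastic recurrence equation with non-negative coefficients and tail index $\alpha\in(0,2)$, $\alpha\neq1$. Sums of squared GARCH(1,1) returns are an example. We find the speed of convergence to the stable limit in the Kolmogorov distance, together with the leading correction. There are three scenarios. For $\alpha<1$ the rate is $(\log n)/n$, and the logarithm is the \textit{length of a cluster} of large values. For $\alpha>1$ the rate is $n^{1-2/\alpha}$. Complex roots of the equation $\E[A^z]=1$ close to the line $\re z=\alpha$ can replace these rates with a slower, oscillating one.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider i.i.d.\ copies $(A_j,B_j,C_j)$, $j\in\mathbb Z$, of a non-negative random vector $(A,B,C)$, the stationary solution to the stochastic recurrence equation, and the associated sums:
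\begin{align}\label{eq:sre}
X_j=A_jX_{j-1}+B_j\;,\qquad S_n=\sum_{j=1}^nC_jX_{j-1}\;.
\end{align}
The choice $C=1$ gives the usual partial sums. The choice $(A,B,C)=(a_1Z^2+b_1,a_0,Z^2)$ gives the sum of squared returns of a GARCH(1,1) process with innovations $Z_j$. If $\E[A^\alpha]=1$, then $X_j$ has a power tail with index $\alpha$ (\cite{kesten,goldie}), and its large values come in clusters. For $\alpha\in(0,2)\setminus\{1\}$ and a suitable constant $b$,
\begin{align}\label{eq:limit}
F_n(x):=\pr\big(S_n-nb\le xn^{1/\alpha}\big)\longrightarrow G(x)\;,
\end{align}
where $G$ is an $\alpha$-stable distribution function.

Limits of this type go back to the work \cite{kks} on random walks in a random environment. One approach to them relies on mixing and anticlustering conditions; see \cite{dh,bjmw}, and \cite{ms} for the GARCH(1,1) process. Another approach, based on transfer operators, was developed in \cite{glp} and extended in \cite{bdg,mirek}. The theory is surveyed in \cite{bdm}.

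These results do not say how fast \eqref{eq:limit} takes place. Rates in the stable limit theorem are classical for independent summands (\cite{cw}; see also \cite{cnx}), and a speed of convergence for Young towers is given in \cite{gm}. For \eqref{eq:sre}, Berry--Esseen bounds are available when the limit is Gaussian (\cite{hp}), and the remainder in the marginal tail has been estimated in \cite{goldie,bdp}. We know of no earlier rate in \eqref{eq:limit}.

\paragraph{Aim of the paper.} We determine the order of $\sup_x|F_n(x)-G(x)|$ by computing the leading term of $F_n-G$. This term has one of three sources: \textit{cluster length}, \textit{moderate values} or \textit{resonances}.

\subsection{Probabilistic tools for the expansions}
The description below is informal. We write $\E[e^{-uS_n}]\approx\lambda(u)^n$ for small imaginary $u$ and expand $\lambda(u)$.

\paragraph{Single clusters.} The sum $S_n$ consists of the products $B_jA_{j+1}\cdots A_{k-1}C_k$, $j<k$. We decompose $\lambda(u)-1$ exactly, according to the lag between the first input $B_j$ and the last output $C_k$. If the interaction between clusters is ignored, we obtain a function with an explicit Mellin transform. Besides the tail index, its poles are the integers and the non-real roots of $\E[A^z]=1$. We call these roots resonances.

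\paragraph{Cluster length.} To reach the level $1/|u|$, the process needs about $\log(1/|u|)/\E[A^\alpha\log A]$ steps. To come back, it needs about $\log(1/|u|)/|\E[\log A]|$ steps. Two separate clusters cannot occupy the same stretch of time. This exclusion adds a term of order $|u|^{2\alpha}\log(1/|u|)$ to $\lambda(u)$, which has no counterpart for independent Pareto summands.

\paragraph{Moderate values.} These add a term of order $u^2$. Its coefficient is the usual formula for the long-run variance, evaluated outside its range of validity. It is negative in the standard examples.

\paragraph{Borrowed techniques.} The transfer operator and the use of a second, dual perpetuity come from \cite{glp}. We decompose the renewal measure as in \cite{stone}; the role of the complex roots for the marginal tail is known from \cite{goldie}. A related two-scale analysis, for a Lyapunov exponent, appears in \cite{derrida}. Splitting a cluster at its first and last large terms, so that the cluster length appears in the next order of an expansion, is the technique used for blocks estimators in \cite{ck}.

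\subsection{Organization of the paper}
Section~\ref{sec:prel} gives the assumptions and the constants. Section~\ref{sec:clusters} contains the cluster decomposition. The main results are in Section~\ref{sec:main}. The proofs are divided into three parts: a single cluster (Section~\ref{sec:single}), the interaction between clusters (Section~\ref{sec:interaction}) and Fourier inversion (Section~\ref{sec:inversion}).

\subsection{What is not covered?}
We do not treat $\alpha=1$, signed coefficients or matrix recursions. We assume that $A$ has a density and make no attempt to minimize the moment conditions. If the first resonance lies exactly on the line $\re z=2(\alpha\wedge1)$, we give only an upper bound, with an arbitrarily small loss in the exponent.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
Set $\Pi_m=A_1\cdots A_m$ and $\kappa(z)=\E[A^z]$. The letter $u$ denotes a non-zero, purely imaginary number. Powers of $u$ are principal, and
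\[
\eta=|u|^\alpha\;,\qquad L=\log(1/|u|)\;.
\]
The constants in $\lesssim$ and $O(\cdot)$ depend only on the law of $(A,B,C)$ and on exponents fixed in the statement. We write $\|Y\|_p$ for the $L^p$ norm of a random variable.

\subsection{Assumptions}
The following is in force throughout.
\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[{\rm(i)}] $A>0$ has a Lebesgue density; $B,C\ge0$ and $\E[B],\E[C]>0$.
\item[{\rm(ii)}] $A,B,C$ have moments of all positive orders, and $\E[A^{-\epsilon}]<\infty$ for some $\epsilon>0$.
\item[{\rm(iii)}] $\kappa(\alpha)=1$ for some $\alpha\in(0,2)\setminus\{1\}$.
\end{itemize}
\end{hypothesis}
The variables $A,B,C$ may depend on each other. By strict convexity, $\kappa<1$ on $(0,\alpha)$ and $\kappa>1$ on $(\alpha,\infty)$. Hence we can define the positive constants
\[
\up=\E[A^\alpha\log A]\;,\qquad \dn=-\E[\log A]\;,\qquad \ell=\frac1\up+\frac1\dn\;.
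\]
Define the set of \textbf{resonances} and its abscissa by
\[
\cZ=\{z:\re z>\alpha,\ \kappa(z)=1\}\;,\qquad \rho_*=\inf\{\re z:z\in\cZ\}\;,
\]
with $\inf\emptyset=\infty$. Since $A$ has a density, $|\kappa(z)|<1$ for $0<\re z\le\alpha$, $z\ne\alpha$. Moreover, $\kappa$ tends to zero at infinity in each strip $\alpha\le\re z\le\rho$. Such a strip therefore contains finitely many resonances, and $\rho_*>\alpha$.

We fix $\theta>0$ so small that $2\theta<\alpha\wedge1$ and $\E[A^{-2\theta}]<\infty$. If $\alpha<1$, we also require $\alpha+2\theta<1\wedge\rho_*$.

\subsection{Two perpetuities}
Let $X$ have the law $\pi$ of $X_0$. Put $W_m=\sum_{j=1}^m\Pi_{j-1}C_j$, and let $W$ have the law of $W_\infty$. Inside expectations, $X$, $W$, $(A,B,C)$ and its copy $(A',B',C')$ are independent. Thus $X\overset{d}{=}AX+B$ and $W\overset{d}{=}AW+C$.

By the Kesten--Goldie theorem (\cite[Theorem 4.1]{goldie}), $\pr(X>x)+\pr(W>x)\lesssim x^{-\alpha}$. For $\alpha<1$, integration by parts gives
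\begin{align}\label{eq:tail}
\E[(1\wedge yX)(yX)^s]\lesssim y^\alpha\;,\qquad y>0\;,\ |s|\le\theta\;,
\end{align}
and the same bound for $W$. Conditioning on $(A,B,C)$ we obtain, still for $\alpha<1$,
\begin{align}\label{eq:tail2}
\E\Big[(2\wedge|u|CX)\big(1+B+(|u|AX)^{\theta}+(|u|AX)^{-\theta}\big)\Big]\lesssim\eta\;.
\end{align}

For imaginary $y$ put
\[
\chi_m(y)=\E[e^{-yW_m}]\;,\qquad \chi(y)=\E[e^{-yW}]\;,\qquad D_m=\chi_m-\chi_{m-1}\;,\ m\ge1\;,
\]
where $\chi_0=1$. For $0<s<\alpha\wedge1$ we have, uniformly in $m$,
\begin{align}\label{eq:chi}
|D_m(y)|\lesssim\kappa(s)^m|y|^s\;,\qquad |\chi_m(y)-\chi_m(y')|\lesssim|y-y'|^s\;.
\end{align}
If $\alpha<1$, the second bound also holds with $s=\alpha$, by \eqref{eq:tail}. The same H\"older bounds hold for $\chi$.

\subsection{The stable limit}
The functions
\[
c_X(z)=\E[(AX+B)^z-(AX)^z]\;,\qquad c_W(z)=\E[(AW+C)^z-(AW)^z]
\]
are holomorphic for $0<\re z<\alpha+1$ and positive for real $z$. For $0<\re z<\alpha$ we have $\E[W^z]=c_W(z)/(1-\kappa(z))$. Define
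\begin{align}\label{eq:constants}
\Theta(z)=\Gamma(-z)\frac{c_X(z)c_W(z)}{1-\kappa(z)}\;,\quad
\Phi(u)=\Gamma(-\alpha)\frac{c_X(\alpha)c_W(\alpha)}{\up}u^\alpha\;,\quad
b=\frac{\E[B]\E[C]}{1-\kappa(1)}\;.
\end{align}
Let $G$ be the strictly stable distribution function with the characteristic function $\xi\mapsto e^{\Phi(-i\xi)}$, and let $g=G'$. The function $F_n$ is defined by \eqref{eq:limit} with this $b$. For $\alpha>1$ we have $nb=\E[S_n]$. For $\alpha<1$ the constant $b$ is negative, and the centering affects the rate but not the limit.

For $\alpha>1$ we also need
\begin{align}\label{eq:sigma}
\sigma^2=\frac{c_X(2)c_W(2)}{1-\kappa(2)}+2\E[X]\E[W]\Cov(B,C)-b^2\,\frac{1+\kappa(1)}{1-\kappa(1)}\;.
\end{align}
Here $c_X(2)=\E[B^2]+2\E[X]\E[AB]$ and $c_W(2)=\E[C^2]+2\E[W]\E[AC]$. Despite the notation, $\sigma^2<0$ whenever $\Cov(B,C)\le0$, because $\kappa(1)<1<\kappa(2)$.

\section{Decomposition into clusters}\label{sec:clusters}
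\subsection{The transfer operator}
Let $\cB$ be the Banach space of functions $f:[0,\infty)\to\mathbb C$ with
\[
\|f\|=\sup_x\frac{|f(x)|}{(1+x)^\theta}+\sup_{x<y}\frac{|f(x)-f(y)|}{(y-x)^\theta(1+y)^\theta}<\infty\;.
\]
Define
\begin{align*}
Pf(x)&=\E[f(Ax+B)]\;,& Qf(x)&=\E[e^{-uCx}f(Ax+B)]\;,\\
Q_0f(x)&=\E[e^{-uCx}f(Ax)]\;,& \Delta&=Q-Q_0\;.
\end{align*}
Then $\pi(Q^nf)=\E[e^{-uS_n}f(X_n)]$. The next lemma is a version of the spectral gap theorem of \cite{glp}. We prove it in Section~\ref{sec:gap}.

\begin{lemma}\label{lem:gap}
There exist $t_0>0$ and $\varrho<1$ with the following properties. For $|u|\le t_0$ the operators $P,Q,Q_0$ are uniformly bounded on $\cB$, and
\[
\|P^n-1\otimes\pi\|\lesssim\varrho^n\;,\qquad \|Q^n-\lambda^n\,h\otimes\pi_u\|\lesssim\varrho^n\;.
\]
Here $\lambda=\lambda(u)=1+O(|u|^\theta)$, while $h=h_u\in\cB$ and $\pi_u\in\cB^*$ have uniformly bounded norms and satisfy $\pi_uQ=\lambda\pi_u$, $\pi_u(1)=\pi_u(h)=1$.
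\end{lemma}
In particular, with $c(u)=\pi(h)$,
\begin{align}\label{eq:quasipower}
\E[e^{-uS_n}]=c(u)\lambda(u)^n+O(\varrho^n)\;.
\end{align}
We may increase $\varrho$ and decrease $t_0$. We will assume that $\varrho\ge\kappa(2\theta)^{1/2}$ and $|\lambda|\ge\varrho^{1/2}$.

\subsection{Clusters of a given lag}
Put $d_m(x)=D_m(ux)$. The function $\Delta d_m$ is a double difference: it compares the presence and absence of a first input $B$ and of a last output $C$, which occurs $m$ steps later.

\begin{lemma}\label{lem:identity}
For $|u|\le t_0$ we have $\|d_m\|\lesssim\varrho^m$ and
\begin{align}\label{eq:identity}
\lambda-1=\pi_u(d_1)=\sum_{m\ge1}\lambda^{-m}\pi_u(\Delta d_m)\;.
\end{align}
\end{lemma}
\begin{proof}
For $x<y$, the bounds \eqref{eq:chi} with $s=2\theta$ show that $|d_m(x)-d_m(y)|$ is bounded by constant multiples of both $\kappa(2\theta)^my^{2\theta}$ and $(y-x)^{2\theta}$. Their geometric mean controls the H\"older part of the norm. The other part follows from \eqref{eq:chi} with $s=\theta$.

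Next, $d_1=Q1-1$ and $Q_0d_m=d_{m+1}$. Hence $\pi_u(d_1)=\lambda-1$ and
$\lambda\pi_u(d_m)=\pi_u(d_{m+1})+\pi_u(\Delta d_m)$. Multiply by $\lambda^{-m}$ and sum over $m$.
\end{proof}

Replace $\lambda^{-m}$ and the factor $e^{-uCx}$ in $\Delta$ with $1$, and $\pi_u$ with $\pi$. This leads to the \textit{single cluster} quantities, defined for all imaginary $u$:
\begin{align}
\delta_m(u)&=\E[D_m(u(AX+B))-D_m(uAX)]\;,\qquad \Psi_1(u)=\sum_{m\ge1}m\,\delta_m(u)\;,\label{eq:delta}\\
\Psi(u)&=\sum_{m\ge1}\delta_m(u)=\E[\chi(u(AX+B))-\chi(uAX)]\;.\label{eq:Psi}
\end{align}
By \eqref{eq:chi}, $|\delta_m(u)|\lesssim\kappa(\theta)^m|u|^\theta$.

\section{Asymptotic expansions}\label{sec:main}
All remainders in this section are uniform in $x\in\mathbb R$. The results can be summarized as follows.
\begin{itemize}
\item If $\alpha<1$ and $\rho_*>2\alpha$, the rate is exactly $(\log n)/n$; see Theorem~\ref{thm:length}.
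\item If $\alpha>1$ and $\rho_*>2$, the rate is $n^{1-2/\alpha}$, and it is exact when $\sigma^2\ne0$; see Theorem~\ref{thm:variance}.
\item If $\rho_*<2(\alpha\wedge1)$, the first resonances give an oscillating term with exponent $1-\rho_*/\alpha$; see Theorem~\ref{thm:resonance}.
\end{itemize}
In the proofs we write
\[
\cE(u)=\log\lambda(u)+bu-\Phi(u)\;,\qquad v=-i\xi\;,\qquad u=vn^{-1/\alpha}\;.
\]

\subsection{Cluster length scenario}
\begin{theorem}\label{thm:length}
Let Assumption~\ref{hyp} hold with $\alpha<1$ and $\rho_*>2\alpha$. Then
\[
F_n(x)=G(x)-\frac{\ell}{\alpha^3}\,\frac{\log n}{n}\,\big\{(1+\alpha)xg(x)+x^2g'(x)\big\}+O\Big(\frac1n\Big)\;.
\]
The function in braces is bounded and not identically zero.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:single} with $\rho=2\alpha$ and Proposition~\ref{prop:small} give $\cE(u)=-\ell L\Phi(u)^2+O(\eta^2)$ and $c(u)=1+O(\eta)$. Here $L=\alpha^{-1}\log n-\log|\xi|$ and $n\Phi(u)^2=\Phi(v)^2/n$. Apply Lemma~\ref{lem:inversion} with
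\[
P_n(v)=-\frac{\ell\log n}{\alpha n}\Phi(v)^2\;.
\]
The resulting bound is $O(1/n)$. Finally, $\Phi^2e^\Phi=\partial_\tau^2e^{\tau\Phi}|_{\tau=1}$ is the Fourier--Stieltjes transform of
\[
\partial_\tau^2G(x\tau^{-1/\alpha})|_{\tau=1}=\alpha^{-2}\{(1+\alpha)xg(x)+x^2g'(x)\}\;.\qedhere
\]
\end{proof}

\begin{remark}
Here is a heuristic reading of the result. A cluster of size $n^{1/\alpha}$ lasts about $\ell_n=(\ell/\alpha)\log n$ steps. Suppose that such clusters arrive like a Poisson process, except that their peaks cannot be closer than $\ell_n$. The second cumulant of this point process adds $-n\ell_n\Phi(u)^2$ to $\log\E[e^{-uS_n}]$. This is the correction in Theorem~\ref{thm:length}.
\end{remark}

\subsection{Moderate values scenario}
\begin{theorem}\label{thm:variance}
Let Assumption~\ref{hyp} hold with $\alpha>1$ and $\rho_*>2$. If $2<\rho<\min(\rho_*,\alpha+1,4-\alpha)$, then
\[
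F_n(x)=G(x)+\frac{\sigma^2}{2}\,n^{1-2/\alpha}g'(x)+O(n^{1-\rho/\alpha})\;.
\]
\end{theorem}
\begin{proof}
Propositions~\ref{prop:single} and~\ref{prop:large} give $\cE(u)=\sigma^2u^2/2+O(|u|^\rho)$ and $c(u)=1+O(|u|L)$. Apply Lemma~\ref{lem:inversion} with $P_n(v)=n^{1-2/\alpha}\sigma^2v^2/2$. The resulting bound is
$O(n^{1-\rho/\alpha}+n^{2-4/\alpha}+n^{-1/\alpha}\log n)$, and the first term dominates. The function $v^2e^{\Phi(v)}$ is the Fourier--Stieltjes transform of $g'$.
\end{proof}

\begin{example}
Consider a GARCH(1,1) process with Gaussian innovations, finite variance and a returns tail index smaller than four. Then Assumption~\ref{hyp} holds with $\alpha\in(1,2)$. Since $B$ is constant, $\sigma^2<0$. Hence, if $\rho_*>2$, the normalized sample second moment approaches its stable limit exactly at the rate $n^{1-2/\alpha}$. The same conclusion holds for the partial sums ($C=1$) of any recursion covered by Theorem~\ref{thm:variance}.
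\end{example}

\subsection{Resonant scenario}
For $\re z>0$ put
\[
G_z(x)=\frac1{2\pi}\int_{\mathbb R}e^{-i\xi x}v^{z-1}e^{\Phi(v)}\dd\xi\;,\qquad v=-i\xi\;.
\]
This function has the Fourier--Stieltjes transform $v^ze^{\Phi(v)}$.

\begin{theorem}\label{thm:resonance}
Let Assumption~\ref{hyp} hold with $\rho_*<2(\alpha\wedge1)$. Then, for some $\rho>\rho_*$,
\[
F_n(x)=G(x)-\sum_{\zeta\in\cZ,\ \re\zeta=\rho_*}\Res_{z=\zeta}\big[\Theta(z)\,n^{1-z/\alpha}G_z(x)\big]+O(n^{1-\rho/\alpha})\;.
\]
\end{theorem}
\begin{proof}
Choose $\rho<\min(2\alpha,2,2\rho_*-\alpha)$ larger than $\rho_*$, with no resonance in $\rho_*<\re z\le\rho$. By Proposition~\ref{prop:single}, together with Proposition~\ref{prop:small} or~\ref{prop:large},
\[
\cE(u)=-\sum_{\zeta\in\cZ,\ \re\zeta=\rho_*}\Res_{z=\zeta}[\Theta(z)u^z]+O(|u|^\rho)\;.
\]
Apply Lemma~\ref{lem:inversion}, taking for $P_n(v)$ the main term of $n\cE(u)$. The term $n^2|\cE|^2$ contributes $n^{2-2\rho_*/\alpha}$ times a power of $\log n$. This and the remaining terms are $O(n^{1-\rho/\alpha})$.
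\end{proof}

The same argument with $P_n=0$ covers all cases, including the borderline one.
\begin{corollary}
Under Assumption~\ref{hyp}, $\sup_x|F_n(x)-G(x)|=O(n^{1-\rho/\alpha})$ for every $\rho<\min(\rho_*,2\alpha,2)$.
\end{corollary}

\begin{example}
All three scenarios occur. Let $\log A$ be normal with mean $-\alpha s^2/2$ and variance $s^2$. Then $\kappa(z)=\exp(s^2z(z-\alpha)/2)$ and $\ell=4/(\alpha s^2)$. The first resonances are the simple roots $\zeta,\bar\zeta$, where
\[
\zeta=\alpha/2+\sqrt{\alpha^2/4+4\pi i/s^2}\;.
\]
Thus $\rho_*\to\infty$ as $s\to0$, and $\rho_*\to\alpha$ as $s\to\infty$. In particular, $\rho_*>2\alpha$ if and only if $\alpha^2s^2<2\sqrt2\,\pi/3$.

In the resonant scenario the correction equals
\[
2\re\Big[\frac{\Gamma(-\zeta)c_X(\zeta)c_W(\zeta)}{\kappa'(\zeta)}\,n^{1-\zeta/\alpha}G_\zeta(x)\Big]\;.
\]
The functions $G_\zeta$ and $G_{\bar\zeta}=\overline{G_\zeta}$ are linearly independent. Hence the distance has the exact order $n^{1-\rho_*/\alpha}$ as soon as $c_X(\zeta)c_W(\zeta)\ne0$.

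This holds, for instance, when $B$ and $C$ are Bernoulli variables with a small mean $\epsilon$, independent of $A$. Indeed, as $\epsilon\to0$ we have $X\to0$ in $L^p$ for $p<\alpha$. Therefore $c_X(\zeta)/\epsilon=\E[(AX+1)^\zeta-(AX)^\zeta]\to1$, and similarly for $c_W$. So the exponent of the rate can be arbitrarily close to zero.
\end{example}

\section{Proofs I - A single cluster}\label{sec:single}
\subsection{Renewal estimates}
Let $U=\sum_{k\ge0}\pr(\Pi_k\in\cdot)$. We call $\rho>\alpha$ \textit{regular} if no resonance has real part $\rho$. For such $\rho$, put $\cZ_\rho=\{\alpha\}\cup\{\zeta\in\cZ:\re\zeta<\rho\}$.

\begin{lemma}\label{lem:stone}
If $\rho$ is regular, then
\[
U(\dd x)=R(\dd x)+\mathbf 1\{x>1\}\sum_{\zeta\in\cZ_\rho}\Res_{z=\zeta}\Big[\frac{x^{-z-1}}{\kappa(z)-1}\Big]\dd x\;,\qquad \int(x^\theta+x^\rho)|R|(\dd x)<\infty\;.
\]
The term with $\zeta=\alpha$ equals $x^{-\alpha-1}/\up$.
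\end{lemma}
\begin{proof}
Take $\rho'>\rho$ with no resonance in $\rho\le\re z\le\rho'$. Write the law of $A$ as $\mu_1+\mu_2$, where $\mu_1$ has a smooth density with compact support in $(0,\infty)$ and $\int(x^{\theta/2}+x^{\rho'})|\mu_2|(\dd x)\le1/2$. Let $\kappa_i(z)=\int x^z\mu_i(\dd x)$. For $\theta/2\le\re z\le\theta$,
\[
\int x^zU(\dd x)=\frac1{1-\kappa(z)}=\frac1{1-\kappa_2(z)}+J(z)\;,\qquad J=\frac{\kappa_1}{(1-\kappa)(1-\kappa_2)}\;.
\]
The first term is the transform of the sum of the multiplicative convolution powers of $\mu_2$. This measure has the integrability required of $R$.

In the strip $\theta/2\le\re z\le\rho'$, the function $J$ decays faster than any power and has the same principal parts as $1/(1-\kappa)$. It is the transform of the function
\[
j(x)=\frac1{2\pi i}\int_{\re z=\theta/2}J(z)x^{-z-1}\dd z=O(x^{-\theta/2-1})\;.
\]
Use this bound for $x\le1$. For $x>1$, move the contour to $\re z=\rho'$. This produces the stated residues and an error $O(x^{-\rho'-1})$.
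\end{proof}

\begin{lemma}\label{lem:renewal}
Let $\rho$ be regular. Let $F:(0,\infty)\to\mathbb C$ be bounded and measurable, with $F(y)=O(y^\theta)$. Assume that, for some constants $f_j$ and $K$,
\[
\Big|F(y)-\E[F(Ay)]-\sum_{1\le j<\rho}f_jy^j\Big|\le Ky^\rho\;,\qquad y>0\;.
\]
Then $F^*(z)=\int_0^\infty F(y)y^{-z-1}\dd y$, defined for $0<\re z<\theta$, continues meromorphically to $0<\re z<\rho$, and
\[
\Big|F(y)+\sum_{0<\re\zeta<\rho}\Res_{z=\zeta}[F^*(z)y^z]\Big|\lesssim Ky^\rho\;,\qquad y>0\;.
\]
The implied constant does not depend on $F$.
\end{lemma}
\begin{proof}
First let all $f_j$ vanish, and put $f(y)=F(y)-\E[F(Ay)]$. Then $f^*$ is holomorphic for $0<\re z<\rho$, and $F^*=f^*/(1-\kappa)$. Since $\E|F(\Pi_ky)|\to0$, we have $F(y)=\int f(yx)U(\dd x)$.

Insert Lemma~\ref{lem:stone}. The measure $R$ contributes $O(Ky^\rho)$. For the residues, use
\[
\int_1^\infty f(yx)x^{-z-1}\dd x=y^zf^*(z)-\int_0^1f(yx)x^{-z-1}\dd x\;.
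\]
The last integral is holomorphic and $O(Ky^\rho)$ near each point of $\cZ_\rho$. This proves the claim.

In general, let $p(y)=\sum_jf_jy^j/(1-\kappa(j))$. The function $F-p\mathbf 1_{(0,M]}$ satisfies the assumption with no polynomial term and with $K$ replaced by $K+o(1)$ as $M\to\infty$. The Mellin transform of $p\mathbf 1_{(0,M]}$ is meromorphic, and the residues of $(p\mathbf 1_{(0,M]})^*(z)y^z$ add up to $-p(y)$. Apply the first case for $y\le M$ and let $M\to\infty$.
\end{proof}

We apply Lemma~\ref{lem:renewal} on the two rays $u=\omega y$, $\omega=\pm i$. We use the identity
\begin{align}\label{eq:gamma}
\int_0^\infty(e^{-\omega yx}-1)y^{-z-1}\dd y=\Gamma(-z)\,\omega^zx^z\;,\qquad x\ge0\;,\ 0<\re z<1\;.
\end{align}

\subsection{Contribution of a single cluster}
\begin{proposition}\label{prop:single}
Let $\rho$ be regular, with $\rho\le2\alpha$ if $\alpha<1$, and $\rho<\alpha+1$ if $\alpha>1$. For $|u|\le1$,
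\[
\Psi(u)=\Phi(u)-bu+\mathbf 1\{\rho>2\}\frac{c_X(2)c_W(2)}{2(1-\kappa(2))}u^2-\sum_{\zeta\in\cZ,\ \re\zeta<\rho}\Res_{z=\zeta}[\Theta(z)u^z]+O(|u|^\rho)\;.
\]
\end{proposition}
\begin{proof}
Put $x=AX$ and $w=A'W$. Then $f(u):=\Psi(u)-\E[\Psi(Au)]$ is the expectation of
\begin{align}\label{eq:double}
e^{-u(x+B)(w+C')}-e^{-u(x+B)w}-e^{-ux(w+C')}+e^{-uxw}\;.
\end{align}
In particular, $|f|\le4$.

Let $\alpha<1$. The expression \eqref{eq:double} equals
\[
e^{-uxw}(e^{-uBw}-1)(e^{-uxC'}-1)-u\int_0^{BC'}e^{-u(xw+Bw+xC'+t)}\dd t\;.
\]
Condition on the coefficients and use \eqref{eq:tail} for $X$ and $W$. The first term has expectation $O(\eta^2)$. The second has expectation $-u\E[B]\E[C]+O(|u|^{1+s})$ for every $0<s<\alpha$. Choosing $s\ge2\alpha-1$, we get $f(u)=-u\E[B]\E[C]+O(\eta^2)$ for $|u|\le1$.

Let $\alpha>1$. The expression \eqref{eq:double} equals
\[
\int_0^B\!\!\int_0^{C'}(-u+u^2Y)e^{-uY}\dd t'\dd t\;,\qquad Y=(x+t)(w+t')\;.
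\]
For $1\le p<\alpha$ the integrand is $-u+2u^2Y+O(|u|^{1+p}Y^p)$, and $\E\iint Y^p<\infty$. Hence $f$ is a quadratic polynomial without constant term, up to $O(|u|^{1+p})$.

In both cases Lemma~\ref{lem:renewal} applies to $F(y)=\Psi(\omega y)$. By \eqref{eq:Psi} and \eqref{eq:gamma}, $F^*(z)=\omega^z\Theta(z)$. The residues of $-\Theta(z)u^z$ at $\alpha$, $1$ and, if $\alpha>1$, at $2$ are the first three terms of the statement. If $\rho\le1$, the term $bu$ is absorbed by the remainder.
\end{proof}

\subsection{Ascent of a cluster}
In this subsection $\alpha<1$. For a bounded function $\varphi$ on the imaginary axis that is H\"older with exponent $\alpha$, put $T\varphi(y)=\E[(e^{-yC}-1)\varphi(Ay)]$. Estimating the increments of the two factors separately gives
\begin{align}\label{eq:T}
|T\varphi(y+y')-T\varphi(y)|\lesssim|y'|^\alpha(|y|+|y'|)^s\;,\qquad 0\le s\le1-\alpha\;.
\end{align}
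By \eqref{eq:chi}, the constant is uniform over $\varphi\in\{1,\chi,D_1,D_2,\dots\}$.

\begin{lemma}\label{lem:increment}
Let $\alpha<1$ and $\gamma_W=\Gamma(-\alpha)c_W(\alpha)/\up$. For $0\le x_1\le x_2$,
\[
\big|\chi(ux_2)-\chi(ux_1)-\gamma_Wu^\alpha(x_2^\alpha-x_1^\alpha)\big|\lesssim\eta\,(x_2-x_1)^\alpha(|u|x_2)^\theta\;.
\]
\end{lemma}
\begin{proof}
We have $\chi(y)-\E[\chi(Ay)]=T\chi(y)$. By \eqref{eq:T}, the function $F(y)=\chi(\omega yx_2)-\chi(\omega yx_1)$ satisfies the assumptions of Lemma~\ref{lem:renewal} with $\rho=\alpha+\theta<1$ and $K\lesssim(x_2-x_1)^\alpha x_2^\theta$. By \eqref{eq:gamma},
\[
F^*(z)=\omega^z\Gamma(-z)(x_2^z-x_1^z)\frac{c_W(z)}{1-\kappa(z)}\;.
\]
Its only pole in $0<\re z<\rho$ is at $\alpha$.
\end{proof}

The next lemma says that the mean lag of a cluster is $L/\up+O(1)$.
\begin{lemma}\label{lem:ascent}
If $\alpha<1$ and $|u|\le1/2$, then $\Psi_1(u)=\Phi(u)L/\up+O(\eta)$.
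\end{lemma}
\begin{proof}
Put $D_0=1$ and $\delta_0=0$. The recursion $\chi_m(y)=\E[e^{-yC}\chi_{m-1}(Ay)]$ gives
\[
f_m(u):=\delta_m(u)-\E[\delta_{m-1}(Au)]=\E\big[TD_{m-1}(u(AX+B))-TD_{m-1}(uAX)\big]\;.
\]
The left-hand side is $O(\kappa(\theta)^m|u|^\theta)$. The right-hand side is $O(|u|^{\alpha+2\theta})$, by \eqref{eq:T} with $s=2\theta$. For small $u$, use the second bound for $m=O(L)$ and the first for larger $m$. This yields
\[
\sum_mm|f_m(u)|\lesssim|u|^\theta\wedge|u|^{\alpha+\theta}\;.
\]

Proposition~\ref{prop:single} with $\rho=\alpha+\theta$, and the boundedness of $\Psi$, give $\Psi(u)=\Phi(u)+O(|u|^{\alpha+\theta})$ for all $u$. Therefore
\[
\Psi_1(u)-\E[\Psi_1(Au)]=\E[\Psi(Au)]+\sum_mmf_m(u)=\Phi(u)\mathbf 1\{|u|\le1\}+\tilde f(u)\;,
\]
with $|\tilde f(u)|\lesssim|u|^\theta\wedge|u|^{\alpha+\theta}$. Since $\Psi_1(u)=O(|u|^\theta)$, iteration gives
\[
\Psi_1(u)=\Phi(u)\int_{x\le1/|u|}x^\alpha U(\dd x)+\int\tilde f(ux)U(\dd x)\;.
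\]
By Lemma~\ref{lem:stone} with $\rho=\alpha+\theta$, the first integral is $L/\up+O(1)$ and the second is $O(\eta)$.
\end{proof}

\section{Proofs II - Interaction between clusters}\label{sec:interaction}
\subsection{The spectral gap}\label{sec:gap}
\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For the recursion started at $x$ we have $X_N^x=\Pi_Nx+X_N^0$ and $S_N^x=xW_N+S_N^0$, and $Q^Nf(x)=\E[e^{-uS_N^x}f(X_N^x)]$. Put $\varrho_0=\kappa(2\theta)^{1/2}$, so that $\kappa(\theta)\le\varrho_0<1$. The moments of order $2\theta$ of $X_N^0$ and $W_N$ are bounded in $N$. For $\|f\|\le1$ and $x<y$, the Cauchy--Schwarz inequality gives
\begin{align*}
\E|f(X_N^x)-f(X_N^y)|&\lesssim\varrho_0^N(y-x)^\theta(1+y)^\theta\;,\\
\E\big[|e^{-uS_N^x}-e^{-uS_N^y}|\,|f(X_N^x)|\big]&\lesssim|u|^\theta(y-x)^\theta(1+y)^\theta\;.
\end{align*}
These bounds control the H\"older part of $\|Q^Nf\|$.

Integrating the first bound with respect to $\pi$ gives $|P^Nf(x)-\pi(f)|\lesssim\varrho_0^N(1+x)^{2\theta}$. Directly, the same quantity is $\lesssim1+\varrho_0^Nx^\theta$. The smaller of these two bounds is $\lesssim\varrho_0^{N/2}(1+x)^\theta$. Furthermore,
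\[
|Q^Nf(x)-P^Nf(x)|\le\E[(2\wedge|u|S_N^x)(1+X_N^0)^\theta]+2\kappa(\theta)^Nx^\theta\lesssim(N|u|^\theta+\varrho_0^N)(1+x)^\theta\;.
\]
Altogether,
\[
\|Q^N-1\otimes\pi\|\lesssim\varrho_0^{N/2}+N|u|^\theta\;.
\]
The case $u=0$ gives the claim for $P$. The case $N=1$ shows that $Q$ is uniformly bounded, and the same estimates with $B=0$ apply to $Q_0$.

Fix a large $N$ and then a small $t_0$, so that $Q^N$ is a small perturbation of the projection $1\otimes\pi$. Then $Q^N$ has a rank one spectral projection $\Sigma$ close to $1\otimes\pi$, and $\|Q^N(I-\Sigma)\|\le1/2$. Write $\Sigma=h\otimes\pi_u$ with $\pi_u(1)=1$. Since $Q$ commutes with $\Sigma$, we have $Q\Sigma=\Sigma Q=\lambda\Sigma$ for some $\lambda$, and $\|Q^n(I-\Sigma)\|\lesssim2^{-n/N}$. Finally, $\lambda-1=\pi_u(Q1-1)$ and $\|Q1-1\|\lesssim|u|^\theta$.
\end{proof}

\subsection{Reduction to a block of logarithmic size}
Let $r=\lceil K_0L\rceil$, with $K_0$ so large that $\varrho^{r/2}\le|u|^{10}$. The terms with $m>r$ in \eqref{eq:identity}, \eqref{eq:delta} and \eqref{eq:Psi} then add up to $O(|u|^9)$.

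After decreasing $t_0$, we have $|\E[e^{-uS_r}]|\ge1/2$. Put $V=e^{-uS_r}/\E[e^{-uS_r}]$, so that $\E[V]=1$ and $|V|\le2$. Applying Lemma~\ref{lem:gap} to $f$ and to the constant $1$ gives
\begin{align}\label{eq:block}
\pi_u(f)=\E[Vf(X_r)]+O(|u|^{10}\|f\|)\;.
\end{align}
In particular, $|\pi_u(f)|\le2\pi(|f|)+O(|u|^{10}\|f\|)$. Since $\lambda-1=\pi_u(d_1)$, we obtain
\begin{align}\label{eq:apriori}
|\lambda-1|\lesssim|u|^{\alpha\wedge1}\;.
\end{align}
If $\alpha<1$, the subadditivity of $t\mapsto2\wedge t$ and \eqref{eq:tail2} give
\begin{align}\label{eq:V}
\E|e^{-uS_r}-1|\lesssim L\eta\;,\qquad \E|V-1|\lesssim L\eta\;.
\end{align}

\subsection{Descent of a cluster}
We start with an anticlustering bound. It removes the factor $L$ from \eqref{eq:V} for functions that are small below the level $1/|u|$.

\begin{lemma}\label{lem:anti}
Let $\alpha<1$. If $f\in\cB$ and $|f(x)|\le(|u|(1+x))^\theta$, then $|\pi_u(f)-\pi(f)|\lesssim\eta+|u|^{10}\|f\|$.
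\end{lemma}
\begin{proof}
By \eqref{eq:block} and \eqref{eq:V}, it suffices to show that
\[
\sum_{j=1}^r\E\big[(2\wedge|u|C_jX_{j-1})(|u|(1+X_r))^\theta\big]\lesssim\eta\;.
\]
Write $X_r=A_{j+1}\cdots A_rX_j+X'$. The product and $X'$ are independent of the coefficients up to time $j$, and $X'$ is stochastically smaller than $X$. By \eqref{eq:tail2}, the $j$th term is $\lesssim\eta(\kappa(\theta)^{r-j}+|u|^\theta)$. Summing over $j$ gives the claim, since $r|u|^\theta\lesssim1$.
\end{proof}

For functions that live near the origin the logarithm is present, and we can identify it.
\begin{lemma}\label{lem:descent}
Let $\alpha<1$, and let $p\in\cB$ be a fixed function with $|p(x)|\lesssim(1+x)^{-\theta}$. Then
\[
\pi_u(p)-\pi(p)=\pi(p)(1-\lambda)L/\dn+O(\eta)\;.
\]
\end{lemma}
\begin{proof}
The function $H=\sum_{i\ge0}(P^ip-\pi(p))$ belongs to $\cB$ and satisfies $H-PH=p-\pi(p)$.

\textit{Step 1: the function $\tilde H(x)=H(x)+\pi(p)\log(1+x)/\dn$ is bounded.}
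The function $\log(1+x)$ belongs to $\cB$, and
\[
\E[\log(1+Ax+B)]-\log(1+x)=q(x)-\dn\;,\qquad q(x)=\E\log\frac{1+Ax+B}{A(1+x)}\;.
\]
The last ratio lies between $x/(1+x)$ and $1+(1+B)/(A(1+x))$. Since $q$ is also continuous, $|q(x)|\lesssim(1+x)^{-\theta}$. Thus $\tilde H-P\tilde H=p-\pi(p)q/\dn$ is $O((1+x)^{-\theta})$.

Let $x>1$ and $\tau=\min\{i:\Pi_ix\le1\}$. The renewal measure of the transient random walk $\log\Pi_i$ is bounded on unit intervals. Hence
\begin{align}\label{eq:green}
\sup_{x>0}\sum_{i\ge0}\E\big[(\Pi_ix)^{-\theta}\mathbf 1\{\Pi_ix>1\}\big]<\infty\;.
\end{align}
For fixed $x$, the variables $\tilde H(X_i^x)$ are bounded in $L^2$. Optional stopping therefore gives
\[
\tilde H(x)=\E\sum_{i<\tau}(\tilde H-P\tilde H)(X_i^x)+\E[\tilde H(X_\tau^x)]\;.
\]
Since $X_i^x\ge\Pi_ix$, the first term is bounded by \eqref{eq:green}. For $j\le\tau$ we have $\Pi_\tau/\Pi_j\le(\Pi_jx)^{-1}$ and $\Pi_{j-1}x>1$. Consequently,
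\[
X_\tau^x\le1+\sum_{j\ge1}\frac{B_j}{A_j}(\Pi_{j-1}x)^{-1}\mathbf 1\{\Pi_{j-1}x>1\}\;.
\]
By \eqref{eq:green} again, $\E[(X_\tau^x)^\theta]\lesssim1$. So the second term is bounded too.

\textit{Step 2.} Since $\pi_uQ=\lambda\pi_u$,
\[
\pi_u(p)-\pi(p)=(1-\lambda)\pi_u(H)+\pi_u((Q-P)H)\;.
\]
The first term is $O(\eta)$ by \eqref{eq:apriori}. By Step 1,
\[
H(y)=-\frac{\pi(p)}{\dn}\big\{L+\log(|u|(1+y))\big\}+O(1)\;.
\]
Hence $(Q-P)H=-(\pi(p)L/\dn)\,d_1+e$, where $\|e\|\lesssim L$ and
\[
|e(x)|\lesssim\E\Big[(2\wedge|u|Cx)\big(1+|\log(|u|(1+Ax+B))|\big)\Big]\;.
\]
Using $|\log t|\lesssim t^\theta+t^{-\theta}$ and \eqref{eq:tail2}, we get $\pi(|e|)\lesssim\eta$. So $\pi_u(e)=O(\eta)$ by \eqref{eq:block}. Finally, $\pi_u(d_1)=\lambda-1$.
\end{proof}

\subsection{The eigenvalue for $\alpha<1$}
\begin{proposition}\label{prop:small}
If $\alpha<1$, then
\[
\log\lambda(u)=\Psi(u)-\ell L\Phi(u)^2+O(\eta^2)\;,\qquad c(u)=1+O(\eta)\;.
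\]
\end{proposition}
\begin{proof}
Let $f=\sum_m\Delta d_m$, that is,
\[
f(x)=\E\big[e^{-uCx}\big(\chi(u(Ax+B))-\chi(uAx)\big)\big]\;.
\]
By \eqref{eq:identity},
\begin{align}\label{eq:split}
\lambda-1=\pi_u(f)+\sum_{m\ge1}(\lambda^{-m}-1)\pi_u(\Delta d_m)\;.
\end{align}
The H\"older bound \eqref{eq:chi} with $s=\alpha$ gives $\sup_x|\Delta d_m(x)|\lesssim\eta$. Together with \eqref{eq:tail}, it also lets us drop the factor $e^{-uCx}$:
\[
\pi(\Delta d_m)=\delta_m+O(\eta^2)\;,\qquad \pi(f)=\Psi+O(\eta^2)\;.
\]

\textit{The ascent.} By \eqref{eq:block} and \eqref{eq:V}, $\pi_u(\Delta d_m)=\delta_m+O(L\eta^2)$. For $m\le r$, \eqref{eq:apriori} gives $\lambda^{-m}-1=m(1-\lambda)+O(L^2\eta^2)$. By Lemma~\ref{lem:ascent}, the sum in \eqref{eq:split} therefore equals
\[
(1-\lambda)\Psi_1+O(L^3\eta^3)=(1-\lambda)\Phi L/\up+O(\eta^2)\;.
\]

\textit{The descent.} Put $p(x)=\E[(Ax+B)^\alpha-(Ax)^\alpha]$. This function is bounded and H\"older with exponent $\alpha$. It satisfies $p(x)\le\E[B^{\alpha+\theta}A^{-\theta}]x^{-\theta}$ and $\gamma_Wu^\alpha\pi(p)=\Phi(u)$. By Lemma~\ref{lem:increment},
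\[
f=\gamma_Wu^\alpha p+f_2\;,\qquad |f_2(x)|\lesssim\eta\,(|u|(1+x))^\theta\;,\qquad \|f_2\|\lesssim1\;.
\]
Apply Lemma~\ref{lem:descent} to $p$ and Lemma~\ref{lem:anti} to a multiple of $f_2/\eta$. We obtain
\[
\pi_u(f)=\Psi+(1-\lambda)\Phi L/\dn+O(\eta^2)\;.
\]

\textit{Conclusion.} Adding the two parts gives $\lambda-1=\Psi+(1-\lambda)\ell L\Phi+O(\eta^2)$. In particular, $\lambda-1=\Phi+O(|u|^{\alpha+\theta})$ by Proposition~\ref{prop:single}. Substitute this into the right-hand side and use $\log\lambda=\lambda-1+O(\eta^2)$.

For the second claim, Lemma~\ref{lem:gap} gives $\|h-\lambda^{-r}Q^r1\|\lesssim|u|^{10}$. Moreover, $|Q^r1(x)-Q^r1(0)|\le\E[2\wedge|u|xW]$. Hence $|h(x)-h(0)|\lesssim(|u|(1+x))^\theta$. By Lemma~\ref{lem:anti},
\[
c(u)-1=(\pi-\pi_u)(h-h(0))=O(\eta)\;.\qedhere
\]
\end{proof}

\subsection{The eigenvalue for $\alpha>1$}
\begin{proposition}\label{prop:large}
If $\alpha>1$, then $c(u)=1+O(|u|L)$ and, for every $p\in(1,\alpha)$,
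\[
\log\lambda(u)=\Psi(u)+\Big\{\E[X]\E[W]\Cov(B,C)-\frac{b^2}2\,\frac{1+\kappa(1)}{1-\kappa(1)}\Big\}u^2+O(|u|^{p+1})\;.
\]
\end{proposition}
\begin{proof}
Since $p$ is arbitrary, a remainder $O(|u|^{p+1}L^2)$ is sufficient. We have $\|S_r\|_p\lesssim L$. Thus \eqref{eq:quasipower} with $n=r$ and \eqref{eq:apriori} give the bound on $c(u)$. With $p'=p/(p-1)\ge p$ and $|V|\le2$, we also get
\begin{align}\label{eq:Vp}
\|V-1\|_p\lesssim|u|L\;,\qquad \|V-1\|_{p'}\lesssim(|u|L)^{p-1}\;.
\end{align}

Write $D_m(y)=-\beta_my+R_m(y)$, where $\beta_m=\E[W_m-W_{m-1}]=\kappa(1)^{m-1}\E[C]$. Differentiation along the imaginary axis gives $|R_m'(y)|\le4|y|^{p-1}\E[W^p]$. Hence
\[
s_m(x):=\E[R_m(u(Ax+B))-R_m(uAx)]=O\big(|u|^p(1+x)^{p-1}\big)\;.
\]
Expanding the factor $e^{-uCx}$, we obtain, uniformly in $m$,
\[
\Delta d_m(x)=-u\beta_m\big(\E[B]-ux\E[BC]\big)+s_m(x)+O\big(|u|^{p+1}(1+x)^p\big)\;.
\]
Note that $\delta_m=-u\beta_m\E[B]+\pi(s_m)$. By \eqref{eq:block}, \eqref{eq:Vp} and H\"older's inequality,
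\[
\pi_u(\Delta d_m)=\delta_m+u^2\beta_m\E[X]\E[BC]+O(|u|^{p+1}L)\;.
\]

Insert this into \eqref{eq:identity}. For $m\le r$ we have $\lambda^{-m}=1+m(1-\lambda)+O(L^2|u|^2)$. Moreover, $\sum_m\beta_m=\E[W]$ and
\[
\sum_{m\le r}m\delta_m=-\frac{bu}{1-\kappa(1)}+O(|u|^pL^2)\;.
\]
We get first $\lambda-1=\Psi+O(|u|^2)=-bu+O(|u|^p)$, and then
\[
\lambda-1=\Psi+\Big\{\E[X]\E[W]\E[BC]-\frac{b^2}{1-\kappa(1)}\Big\}u^2+O(|u|^{p+1}L^2)\;.
\]
To conclude, use $\log\lambda=\lambda-1-b^2u^2/2+O(|u|^{p+1})$ and $\E[X]\E[W]\E[B]\E[C]=b^2$.
\end{proof}

\section{Proofs III - From transforms to distribution functions}\label{sec:inversion}
We use Esseen's inequality in the following form (\cite[Section 5.1]{petrov}). Let $F$ be a distribution function. Let $J$ be a differentiable function of bounded variation with $J(-\infty)=0$, $J(\infty)=1$ and $|J'|\le M$. Denote their Fourier--Stieltjes transforms by $\hat F$ and $\hat J$. Then, for every $T>0$,
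\[
\sup_x|F(x)-J(x)|\lesssim\int_{-T}^T\frac{|\hat F(\xi)-\hat J(\xi)|}{|\xi|}\dd\xi+\frac MT\;.
\]

\begin{lemma}\label{lem:inversion}
Let $P_n(v)$ be linear combinations, with coefficients bounded in $n$, of a fixed finite family of functions $v^z(\log v)^j$ with $\re z>0$. Let $N_n$ be the function that vanishes at $\pm\infty$ and has the Fourier--Stieltjes transform $P_n(v)e^{\Phi(v)}$, $v=-i\xi$. Assume that $N_n$ is real. If $t_0$ is small enough, then, for some $c_0>0$ and with $u=vn^{-1/\alpha}$,
\begin{multline*}
\sup_x|F_n(x)-G(x)-N_n(x)|\lesssim n^{-1/\alpha}\\
+\int_{|\xi|\le t_0n^{1/\alpha}}\Big(|c(u)-1|+|n\cE(u)-P_n(v)|+n^2|\cE(u)|^2\Big)e^{-c_0|\xi|^\alpha}\frac{\dd\xi}{|\xi|}\;.
\end{multline*}
\end{lemma}
\begin{proof}
Since $\Gamma(-\alpha)\cos(\pi\alpha/2)<0$, we have $\re\Phi(v)=-2c_0|\xi|^\alpha$ with $c_0>0$. As a function of $\xi$, each $v^z(\log v)^je^{\Phi(v)}$ is integrable, vanishes at zero, and belongs to a Sobolev space $H^s$ with $s>1/2$. It is therefore the Fourier transform of a bounded, continuous, integrable function with zero integral. Thus $N_n$ exists, has bounded variation, and $\sup_n\sup_x|N_n'(x)|<\infty$.

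Propositions~\ref{prop:single}, \ref{prop:small} and~\ref{prop:large} give $\cE(u)=o(\eta)$. For small $t_0$ and $|u|\le t_0$, this yields $n|\cE(u)|\le c_0|\xi|^\alpha$. By \eqref{eq:quasipower},
\begin{align*}
\hat F_n(\xi)&=c(u)e^{\Phi(v)+n\cE(u)}+O(\varrho^n)\\
&=e^{\Phi(v)}(1+n\cE(u))+O\Big(\big(|c(u)-1|+n^2|\cE(u)|^2\big)e^{-c_0|\xi|^\alpha}+\varrho^n\Big)\;.
\end{align*}
Apply Esseen's inequality with $J=G+N_n$ and $T=t_0n^{1/\alpha}$. Use the last display for $n^{-K}\le|\xi|\le T$. On this range the term $\varrho^n$ contributes $O(\varrho^n\log n)$.

For $|\xi|\le n^{-K}$, the bound $\E|S_n-nb|^\theta\lesssim n$ shows that both transforms are $1+O(n|\xi|^s)$ for some fixed $s>0$. This range contributes $O(n^{1-Ks})$, which is $O(n^{-1/\alpha})$ for large $K$.
\end{proof}

\end{document}
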